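\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\def\eps{\varepsilon}
\def\bP{\mathbf{P}}
\def\bG{\mathbf{G}}
\def\bJ{\mathbf{J}}
\def\bD{\mathbf{D}}
\def\bK{\mathbf{K}}
\def\bE{\mathbf{E}}
\def\bq{\mathbf{q}}
\def\bv{\mathbf{v}}
\def\bu{\mathbf{u}}
\def\be{\mathbf{e}}
\def\tq{\tilde{\mathbf{q}}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Var{\operatorname{Var}}
\def\supp{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Current under time-dependent forces]{Electrical current in Sinai billiards under general time-dependent forces}
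\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a periodic Lorentz gas with finite horizon, driven by small forces that act during the flight and at the collisions. The forces need not be stationary or reversible. We prove that the current obeys the Kubo formula uniformly in time. The error is $O(\eps^2\log^2\eps)$ if the force has size $\eps$ in $C^2$, or more generally if its first derivatives are log-Lipschitz with constant $\eps$. In the second class this error is optimal, and in the first it cannot be reduced to $O(\eps^2)$. For stationary forces we also show that the diffusion matrix changes by $O(\eps\log^2\eps)$.
\end{abstract}

\maketitle

\section{Introduction}

The periodic Lorentz gas describes an electron that moves among the fixed ions of a crystal. Let $\cO_1,\dots,\cO_d\subset\mathbb T^2$ be open convex scatterers with disjoint closures and $C^3$ boundaries of positive curvature $\mathcal K$. Put $Q=\mathbb T^2\setminus\bigcup\cO_i$. The phase space $\cM=Q\times S^1$ has coordinates $(\bq,\theta)$. We write $\bv=(\cos\theta,\sin\theta)$, and $\tq$ for the lift of the position to the plane.

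The unforced flow $\Phi_0^t$ preserves the normalized volume $\hat\mu_0$. The outgoing vectors on $\partial Q$ form the collision space $M$. Its coordinates $x=(r,\varphi)$ are the arclength and the angle from the normal, both measured counterclockwise. The collision map $T_0$ preserves $d\mu_0=\mathrm{Cst}\cos\varphi\,dr\,d\varphi$, and the mean free time is $\bar\tau=\pi|Q|/|\partial Q|$. Ergodicity is due to Sinai \cite{Si70}. Exponential mixing was proved for the map by Young \cite{You98}, and for the flow by Baladi, Demers and Liverani \cite{BDL18}.

Chernov, Eyink, Lebowitz and Sinai \cite{CELS93} derived Ohm's law for a constant field with a Gaussian thermostat. More general forces were treated in \cite{Ch01,Ch08,Zh11}. Chernov, H.-K. Zhang and P. Zhang \cite{CZZ13} combined forces during the flight with twists at the collisions. For a \emph{stationary and time-reversible} force $\bP$ of size $\eps$, their main theorem gives
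\begin{equation}\label{old}
\bJ_\bP=\eps\boldsymbol\sigma+o(\eps),\qquad \bD_\bP=\bD_0+o(1)
\end{equation}
for the current and the diffusion matrix. Demers and Zhang \cite{DZ13} showed that steady states and variances depend H\"older continuously on a stationary force, with a small exponent. Later work includes a fluctuation theorem \cite{DRZ18} and linear response to small holes \cite{Ca26}.

Less is known when the force depends on time, as an alternating field does. The expected response formula is classical, see \cite{Ru09}, and an abstract nonautonomous framework is proposed in \cite{GL26}. The sequential billiards of \cite{SYZ13,DL23} change at each collision in a prescribed order. A force that depends on physical time is different, because the force at the $n$th collision depends on the orbit. The collision time becomes a neutral variable that acts back on the dynamics, so the system is only partially hyperbolic. For smooth partially hyperbolic systems, linear response was studied by Dolgopyat \cite{Do04}.

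Here we allow the following forces.
\begin{enumerate}
\item (\textbf{during the flight}) The particle obeys
$$\dot\bq=p(\bq,\theta,t)\,\bv,\qquad \dot\theta=w(\bq,\theta,t).$$
\item (\textbf{at a collision}) After an elastic reflection at time $t$, the outgoing vector $x\in M$ is replaced by $\bG_t(x)=x+g(x,t)$. Here $g=(g^1,g^2)$ consists of a slip and a kick.
\end{enumerate}
We prove the Kubo formula for these forces with an error that is uniform in time, and we show that the error bound is sharp. For stationary forces this makes both statements in \eqref{old} quantitative, without reversibility.

The main idea is the following. Changing the force during one flight moves an unstable curve by $O(\eps)$. After $O(|\log\eps|)$ collisions, what is left of this change is a small unmatched mass and a translation in time. A first-order estimate can then be applied to each of them, which gains a second factor $\eps|\log\eps|$.

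Several tools are borrowed. Standard pairs and the comparison of nearby billiards come from Chernov and Dolgopyat \cite{CD09}, who proved a log-Lipschitz bound for the diffusion matrix when a scatterer is displaced. We combine them with the implicit description of hyperbolic maps \cite{PY01} and with densities of bounded variation \cite{LY73}. The use of a Kawasaki identity follows \cite{CELS93,CZZ13}.

\medskip
\noindent{\bf Structure of the paper.} The assumptions, the theorems and two examples are in \S2. In \S3 we prove a growth lemma and a comparison lemma for the forced map. In \S4 we estimate the current and the diffusion matrix. In \S5 we construct forces for which the error is large.

\section{Main results}

\subsection{Assumptions}
We write $\bP=(p-1,w,g)$. This force is defined for all $t\in\R$, and its norms are taken in all variables, including $t$.

\medskip
\noindent\textbf{(A1) (Finite horizon)} \emph{There is $\tau_*$ such that every segment of length $\tau_*$ in the plane meets a scatterer.}

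\medskip
\noindent\textbf{(A2) (Smallness of the forces)} \emph{The force is $C^2$, $g^2=0$ on $\partial M$, and}
$$\|\bP\|_{C^1}+\|\partial_t\bP\|_{C^1}\le\eps,\qquad \|\bP\|_{C^2}\le C_0 .$$

Here $C_0\ge1$ is fixed and $\eps$ is small in terms of $Q$ and $C_0$. Constants $C,c>0$ depend only on $Q$ and $C_0$ unless we say otherwise. Put
\begin{equation}\label{R}
L=|\log\eps|,\qquad \omega=\sup_{|y-y'|\le\eps}|D\bP(y)-D\bP(y')|,\qquad R=\omega L+\eps^2L^2 .
\end{equation}
If $\|\bP\|_{C^{1+\alpha}}=O(\eps)$ with $0<\alpha<1$, then $R=O(\eps^{1+\alpha}L)$. If $\|\bP\|_{C^2}=O(\eps)$, or if only
\begin{equation}\label{loglip}
|D\bP(y)-D\bP(y')|\le C\eps\,|y-y'|\,\big|\log|y-y'|\big|\qquad(|y-y'|\le1/3),
\end{equation}
then $R=O(\eps^2L^2)$.

In \cite{CZZ13} the speed $p$ is determined by an integral of motion, and $w=ph$, where $h$ is the curvature of the trajectory. For a stationary force the collision map depends only on $h$ and $g$, so in discrete time one may take $p=1$ and $w=h$. We measure the twist in the coordinates $(r,\varphi)$, as in \cite{DZ13}.

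\subsection{Main results}
For $x\in M$, let $p^+$ be the value of $p$ at $x$, and $p^-$ its value at the incoming vector whose elastic reflection is $x$. Define
$$H=-\bv\cdot\nabla_\bq p-\partial_\theta w,\qquad
H^\partial=p^--p^+-\partial_rg^1-\partial_\varphi g^2+g^2\tan\varphi .$$
These are the linearized rates of volume contraction during the flight and at a collision. Consider the signed measure $\Sigma_t=H(\cdot,t)\hat\mu_0+\bar\tau^{-1}H^\partial(\cdot,t)\mu_0$ on $\cM$. The \emph{Kubo current} is
\begin{equation}\label{kubo}
\bK_\bP(t)=\hat\mu_0\big(p(\cdot,t)\bv\big)+\frac1{\bar\tau}\mu_0\Big(g^1(\cdot,t)\frac{d\bq}{dr}\Big)+\int_0^\infty\Sigma_{t-u}(\bv\circ\Phi_0^u)\,du .
\end{equation}
It is linear in $\bP$ and involves only the unforced flow. The integral converges exponentially by Lemma \ref{kernel}.

\begin{theorem}\label{main}
Assume (A1)--(A2). Let the particle start at time $0$ with distribution $\rho_0\hat\mu_0$, where $\rho_0$ is a Lipschitz probability density.

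\noindent(a) If $t_*\ge0$ and $\chi$ is supported in $[t_*,t_*+2]$ with $\|\chi\|_{C^2}\le1$, then
\begin{equation}\label{mainest}
\Big|\E\int\chi(t)\,d\tq(t)-\int\chi(t)\bK_\bP(t)\,dt\Big|\le CR+C\|\rho_0\|_{\rm Lip}\,e^{-ct_*}.
\end{equation}
(b) For almost every initial point,
$$\limsup_{t\to\infty}\frac1t\Big|\tq(t)-\int_0^t\bK_\bP(s)\,ds\Big|\le CR .$$
(c) If $\bP$ and $t$ vary so that $t\to\infty$ and $R\sqrt t\to0$, then
$$\frac{\tq(t)-\int_0^t\bK_\bP(s)\,ds}{\sqrt t}\Rightarrow\mathcal N(0,\hat\bD_0),\qquad \hat\bD_0=\int_\R\hat\mu_0(\bv\circ\Phi_0^u\otimes\bv)\,du .$$
\end{theorem}

For a stationary force, $\bK_\bP$ is constant. Let $\tq_n$ be the position after the $n$th collision, with initial distribution $\mu_0$. Let $\bJ_\bP$ and $\bD_\bP$ be any limit points of $\mu_0(\tq_n)/n$ and $\operatorname{Cov}(\tq_n)/n$. For the forces of \cite{CZZ13} the limits exist and are the quantities in \eqref{old}.

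\begin{theorem}\label{stat}
If $\bP$ is stationary and (A1)--(A2) hold, then
$$\bJ_\bP=\bar\tau\bK_\bP+O(R),\qquad \bD_\bP=\bD_0+O(\eps L^2).$$
\end{theorem}

One would hope for the error $O(\eps^2)$ in \eqref{mainest} when $\|\bP\|_{C^2}\le\eps$. This is false on every table.

\begin{theorem}\label{sharp}
Assume (A1) and take $\rho_0=1$.

\noindent(a) Let $0<\gamma<1$. For all small $\eps$, all $\delta\in[\eps,\eps^\gamma]$ and all large $t_*$, there are a force satisfying (A2) with $\|\bP\|_{C^2}\le\delta$, and a function $\chi$ as in Theorem \ref{main}, for which the left side of \eqref{mainest} is at least $c_\gamma\,\eps\delta L$. If $\delta=\eps L$, this force satisfies \eqref{loglip}.

\noindent(b) For fixed $\delta\in(0,1/2]$, the same holds with the lower bound $c\,\eps\delta$ along a sequence $\eps\to0$.
\end{theorem}

Since $\omega\le C\eps\|\bP\|_{C^2}$, the worst error among forces with $\|\bP\|_{C^2}\le\delta$ has exact order $\eps\delta L$ whenever $\eps L\le\delta\le\eps^\gamma$. In the class \eqref{loglip} it has exact order $\eps^2L^2$. Part (b) shows that a term like $\omega$ is needed: (A2) alone does not give an error $o(\eps)$.

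\begin{remark}
Two questions are left open. For $\|\bP\|_{C^2}\le\eps$ we only locate the worst error between $\eps^2L$ and $\eps^2L^2$. Also, for a fixed time-periodic force we determine the mean current up to $O(R)$, but we do not prove that $\tq(t)/t$ converges.
\end{remark}

\subsection{Applications}\

\noindent\textbf{Example 1. Alternating field with thermostat.}
For a homogeneous field $\bE(t)$ we have $p=1$, $w=\bE\cdot\bv^\perp$ and $g=0$, so $H=\bE\cdot\bv$. If $\bE(t)=\operatorname{Re}(\bE_0e^{i\Omega t})$, then
$$\bK_\bP(t)=\operatorname{Re}\big(\boldsymbol\sigma(\Omega)\bE_0e^{i\Omega t}\big),\qquad
\boldsymbol\sigma(\Omega)=\int_0^\infty e^{-i\Omega u}\,\hat\mu_0(\bv\circ\Phi_0^u\otimes\bv)\,du .$$
Theorem \ref{main} gives Ohm's law with the conductivity $\boldsymbol\sigma(\Omega)$. The error is $O(|\bE_0|^2\log^2|\bE_0|)$, uniformly for bounded $\Omega$.

\medskip
\noindent\textbf{Example 2. Magnetic fields.}
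A magnetic field adds a function of $(\bq,t)$ to $w$ and destroys reversibility. It does not change $H$. So if the electric and magnetic fields both have size $\eps$ in $C^2$, the magnetic field changes the current by $O(\eps^2L^2)$.

\section{Preliminary properties of the forced map $F_\bP$}

Let $F=F_\bP$ be the map of $M\times\R$ that sends an outgoing vector and its time $(x,t)$ to the next ones $(x_1,t_1)$. Let $\theta_{\mathbf n}(r)$ be the direction of the normal. We use the $C^2$ coordinates
$$a=\theta_{\mathbf n}(r)-\varphi,\qquad b=\theta_{\mathbf n}(r)+\varphi .$$
Thus $b$ is the outgoing direction. Each component of $M$ is the strip $|b-a|\le\pi$ modulo $(2\pi,2\pi)$, and we work on these strips. We extend $\bP$ across $\partial Q$ and $\partial M$ by a fixed linear extension operator in the space variables. Free trajectories can then be continued through the scatterers.

A flight from $(x,t)$ to $(x_1,t+\tau)$ is a solution of three $C^2$ equations. They say that the free trajectory from $(x,t)$ reaches, at time $t+\tau$, the incoming vector that corresponds to $\bG_{t+\tau}^{-1}x_1$. For $\bP=0$ they read $\bq(r_1)=\bq(r)+\tau\bv(b)$ and $a_1=b+\pi$. Differentiating, and taking the component orthogonal to $\bv(b)$, we get
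\begin{equation}\label{jac}
(\tau+\alpha+\alpha_1)\,db=-\alpha\,da-\alpha_1\,db_1,\qquad \alpha=\frac{\cos\varphi}{2\mathcal K(r)},\quad\alpha_1=\frac{\cos\varphi_1}{2\mathcal K(r_1)} .
\end{equation}
The coefficient of $db$ is bounded below, even for tangential flights. So near each unforced flight, and for all $t$, the implicit function theorem describes the forced flights by
\begin{equation}\label{cross}
a_1=A(a,b_1,t),\qquad b=B(a,b_1,t),\qquad t_1=t+\tau(a,b_1,t).
\end{equation}

The unforced flights, including those that touch other scatterers, form a compact set, so the neighborhoods and the bounds are uniform. Using a cutoff in $(a,b_1)$ at a small fixed scale, we interpolate between $A,B,\tau$ and the affine parts of the unforced functions. They are then defined on $\R^3$ and have bounded first and second derivatives. By \eqref{jac},
\begin{equation}\label{contr}
|A_a|+|A_{b_1}|\le\lambda_1,\qquad |B_a|+|B_{b_1}|\le\lambda_1
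\end{equation}
with a constant $\lambda_1<1$. Gronwall's inequality and the $C^2$ bound give the first of the estimates
\begin{equation}\label{dep}
\|(A,B,\tau)_\bP-(A,B,\tau)_{\hat\bP}\|_{C^1}\le C\|\bP-\hat\bP\|_{C^1},\qquad \|\partial_t(A,B,\tau)\|_{C^1}\le C\eps .
\end{equation}
The second follows by taking for $\hat\bP$ a time translate of $\bP$.

Fix $\lambda\in(\lambda_1,1)$. Consider a curve $W(b)=(a(b),b,t(b))$, $b\in\R$, with $|a'|\le1$ and $|t'|\le C_1$. The equation $b=B(a(b),b_1,t(b))$ has a unique solution $b=\psi(b_1)$. So \eqref{cross} defines an image curve $(a_1(b_1),b_1,t_1(b_1))$, and
\begin{gather*}
\psi'=\frac{B_{b_1}}{1-B_aa'-B_tt'},\qquad a_1'=A_{b_1}+(A_aa'+A_tt')\psi',\\
t_1'=\tau_{b_1}+\big(\tau_aa'+(1+\tau_t)t'\big)\psi' .
\end{gather*}
If $C_1$ is large and $\eps$ is small, then $|\psi'|\le\lambda$, $|a_1'|\le\lambda$ and $|t_1'|\le C_1$.

The map $a'\mapsto a_1'$ is fractional linear and sends $[-1,1]$ into $[-\lambda,\lambda]$. Hence it contracts the hyperbolic metric by the factor $\lambda$. Also $\partial a_1'/\partial t'=O(\eps)$ and $|\partial t_1'/\partial t'|\le\lambda$. On slopes with $|a'|\le\lambda$ we use the distance
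$$\mathsf d=|\operatorname{artanh}a'-\operatorname{artanh}\hat a'|+c_0|t'-\hat t'|,$$
with $c_0$ small. The distance $\mathsf d_1$ between the image slopes then satisfies
\begin{equation}\label{slope}
\mathsf d_1\le\vartheta\,\mathsf d+C\,\big|D(A,B,\tau)-D(\hat A,\hat B,\hat\tau)\big| ,
\end{equation}
where the derivatives are evaluated at the two flights in question. Here and below $\vartheta<1$ is a constant that we may increase.

We call $W$ an \emph{unstable curve} if $|a'|\le\lambda$, $|t'|\le C_1$, and its slope is $C_2$-Lipschitz for $\mathsf d$. By \eqref{slope}, this class is invariant if $C_2$ is large. For unstable curves $\psi'$ is uniformly Lipschitz.

Next we determine which flight actually occurs. By (A1), the ray from a point $x_*\in M$ touches $k-1$ scatterers and then enters a $k$th one, where $k\ge1$ is bounded. This gives $k$ unforced flights. We call the corresponding triples $(A,B,\tau)$ the \emph{branches} at $x_*$. For each of them let $U$ be the interval of small fixed length $r_0$ centered at its value of $b_1$. If $V$ is a small enough square around $x_*$ and $\eps$ is small, every flight from $V\times\R$ belongs to one of these branches and has $b_1\in U$.

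For $j<k$, let $h_j(x,t)$ be the minimum, along the free trajectory, of the signed distance to the $j$th scatterer. The minimum is nondegenerate, so $h_j$ is $C^1$. It changes by $O(\|\bP-\hat\bP\|_{C^1})$ with the force, and $\partial_th_j=O(\eps)$. At $x_*$ and for $\bP=0$ we have $dh_j=\pm(\alpha\,da+(\tau_j+\alpha)\,db)$, where $\tau_j$ is the length of the $j$th flight. Hence $|dh_j/db|\ge c$ along unstable curves near $V$. Put $h_k=-1$.

Cover $M$ by finitely many such squares, lift them to the strips, and take a subordinate smooth partition of unity $\{\phi_V\}$. The $j$th branch $e$ of $V$ gets the weight
$$\phi_e=\phi_V\,\mathbf 1_M\,\mathbf 1_{\{h_1,\dots,h_{j-1}>0>h_j\}} .$$
On an unstable curve near $V$, the product of the two indicators is the indicator of an interval. The set $U^+=\{b_1\in U:|b_1-a_1(b_1)|<\pi\}$ is also an interval. The map $\psi$ is injective on $U^+$, because a nearly straight trajectory enters the scatterer only once.

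A \emph{pair} $(W,\rho)$ consists of an unstable curve and a complex function $\rho$ of bounded variation, supported in an interval of uniformly bounded length. It defines the measure $f\mapsto\int\rho\,f\circ W\,db$, where functions on $M\times\R$ are extended by zero. Its image under $F$ is the sum over the branches of the pairs $(W_e,\cL_e\rho)$. Here $W_e$ is the image curve and
\begin{equation}\label{transfer}
\cL_e\rho=(\rho\cdot\phi_e\circ W)\circ\psi\cdot|\psi'|\,\mathbf 1_{U^+}.
\end{equation}

A \emph{family} $\nu$ is a sum or an integral of pairs. We let $|\nu|$ be the total of $\|\rho\|_{L^1}$, and $\|\nu\|$ the total of the variations $\Var\rho$ on $\R$. Thus $|\nu|\le C\|\nu\|$. For example, a Lipschitz multiple of $\mu_0$ placed at a fixed time is a family on the curves $a=\text{const}$.

\begin{lemma}[Growth]\label{growth}
We have $|F\nu|\le|\nu|$ and $\|F^n\nu\|\le\vartheta^n\|\nu\|+C|\nu|$. If $\nu$ lives at times $t\le s_0$ and $s\ge s_0$, then the pairs of all the $F^n\nu$, $n\ge0$, that lie within a bounded time of $s$ have total variation at most
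\begin{equation}\label{stop}
C|\nu|+Ce^{-c(s-s_0)}\|\nu\| .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is clear. Restricting a compactly supported function to an interval does not increase its variation. So by \eqref{transfer},
$$\Var\cL_e\rho\le\big(\sup_U|\psi'|+Cr_0\big)\Var(\rho\cdot\phi_V\circ W).$$
For $j<k$, the unforced $B_{b_1}$ vanishes at the central flight by \eqref{jac}, so $\sup_U|\psi'|=O(r_0)$. Hence the factors in parentheses add up, over the branches of $V$, to at most $\lambda+Cr_0\le\vartheta$. Since $\sum_V\Var(\rho\cdot\phi_V\circ W)\le\Var\rho+C\|\rho\|_{L^1}$, we get $\|F\nu\|\le\vartheta\|\nu\|+C|\nu|$, which we iterate.

For the last claim, choose a time $t_W$ on each pair and give the pair the weight $e^{-c|t_W-s|}$. Let $Z_n$ and $Y_n$ be the weighted versions of $\|F^n\nu\|$ and $|F^n\nu|$. The times of a pair and of its images differ by a bounded amount. So $Z_{n+1}\le\vartheta^{1/2}Z_n+CY_n$ if $c$ is small. Collision times on an orbit are uniformly separated, so $\sum Y_n\le C|\nu|$. Therefore $\sum Z_n\le CZ_0+C|\nu|$.
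\end{proof}

We let $\nu_{[s]}$ be the family obtained by iterating each pair until it first lies in $\{t\ge s\}$. It lives at times in $[s,s+C]$, and its norm is bounded by \eqref{stop}.

We say that $\hat\nu$ is \emph{$d$-close} to $\nu$ if it arises by replacing each pair $(W,\rho)$ by a pair $(\hat W,\rho)$, where $\|W-\hat W\|_{C^1}\le d$ on the $1$-neighborhood of $\supp\rho$.

For a function $\Xi$ of trajectories, let $\Xi_\bP(x,t)$ be its value on the trajectory that leaves $x$ at time $t$. We call $\Xi$ a \emph{regular functional of length $n$} if $|\Xi|\le C$, it is determined by the first $n$ flights, and
$$|\Xi_\bP(y_0)-\Xi_{\hat\bP}(\hat y_0)|\le C\|\bP-\hat\bP\|_{C^1}+C\max_{k\le n}|y_k-\hat y_k|$$
whenever the orbits $y_k=(x_k,t_k)$ and $\hat y_k$ follow the same $n$ branches. The main example is
$$I^\chi=\int\chi\,d\tq,$$
where $\chi$ is Lipschitz and supported in $[t_*,t_*+2]$, and the integral is over the times after the start. For starting times near $s\le t_*$ it is regular of length $C(t_*-s+1)$, because only boundedly many flights contribute.

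\begin{lemma}[Comparison]\label{comp}
Let $\bP,\hat\bP$ satisfy (A2), with maps $F,\hat F$, and put $\eta=\|\bP-\hat\bP\|_{C^1}$. Let $\hat\nu$ be $d$-close to $\nu$, where $d\le c$, and let $1\le n\le c/\eps$. Put
$$d_n=\vartheta^nd+\eps d+\eta,\qquad \mathcal E=C(d+\eta)\|\nu\|+Cn\eta|\nu| .$$
(a) We have $\hat F^n\hat\nu=\nu^\sharp+\sigma$ with $|\sigma|\le\mathcal E$ and $\|\sigma\|\le C\|\nu\|$. The family $\nu^\sharp$ is $Cd_n$-close to a family obtained by translating each pair of $F^n\nu$ in time by $O(d+n\eta)$.

\noindent(b) If the densities are nonnegative, the orbits of $\nu$ and $\hat\nu$ can be coupled, apart from mass $\mathcal E$, so that they follow the same branches and $|y_k-\hat y_k|\le C(d+(k+1)\eta)$ for $k\le n$.

\noindent(c) If $\Xi$ is regular of length $n$, then $|\nu(\Xi_\bP)-\hat\nu(\Xi_{\hat\bP})|\le C\mathcal E$.

If both forces are stationary, then $n$ is arbitrary and the term $\eps d$ can be omitted.
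\end{lemma}

\begin{proof}
Each word $\be$ of $n$ branches gives pairs $(W_\be,\rho_\be)$ and $(\hat W_\be,\hat\rho_\be)$. Take $b$ within distance $1$ of $\supp\rho_\be$. Pull back $W_\be(b)$ and $\hat W_\be(b)$ by the maps $\psi$ and $\hat\psi$. We get sequences $(a_k,b_k,t_k)$ and $(\hat a_k,\hat b_k,\hat t_k)$ that satisfy \eqref{cross}, with $b_n=\hat b_n$ and with $b_0$ within distance $1$ of $\supp\rho$. Put
$$E_k=\max(|a_k-\hat a_k|,|b_{k+1}-\hat b_{k+1}|),\qquad \bar r=C\big(\eta+\eps\max_k|t_k-\hat t_k|\big).$$
By \eqref{contr} and \eqref{dep}, both $|b_k-\hat b_k|$ and $|a_{k+1}-\hat a_{k+1}|$ are at most $\lambda E_k+\bar r$. Also $|a_0-\hat a_0|\le d+|b_0-\hat b_0|$. So the numbers $E_k'=(E_k-\bar r/(1-\lambda))_+$, with $E'_n=0$, satisfy
$$E'_k\le\lambda\max(E'_{k-1},E'_{k+1})\quad(0<k<n),\qquad E_0'\le\max(d+\lambda E_0',\lambda E_1').$$
Downward induction gives $E_k'\le\lambda E'_{k-1}$. Hence $E_k\le C(\lambda^kd+\bar r)$.

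Summing the differences of the flight times, we get $|t_k-\hat t_k|\le C(d+(k+1)\bar r)$. Since $n\eps\le c$, the definition of $\bar r$ now gives $\bar r\le C(\eta+\eps d)$. For stationary forces we simply take $\bar r=C\eta$. Together with \eqref{slope}, this proves
\begin{equation}\label{shadow}
|a_k-\hat a_k|+|b_k-\hat b_k|+\mathsf d_k\le Cd_k,\qquad |t_k-\hat t_k|\le C(d+(k+1)\eta),
\end{equation}
where $\mathsf d_k$ is the distance between the slopes. In particular $\hat t_n-t_n$ is constant in $b$ up to $O(d_n)$. So $\nu^\sharp=\sum(\hat W_\be,\rho_\be)$ is as described in (a).

It remains to estimate $\sigma=\sum(\hat W_\be,\hat\rho_\be-\rho_\be)$. Its variation is bounded by Lemma \ref{growth}. For its mass, let $(W,\rho)$ be a pair of $F^k\nu$, let $\hat W$ be the companion curve, and let $\cL_e,\hat\cL_e$ be their operators \eqref{transfer}. We claim that
\begin{equation}\label{onestep}
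\sum_e\|\cL_e\rho-\hat\cL_e\rho\|_{L^1}\le Cd_k\Var\rho .
\end{equation}
Only boundedly many branches contribute. Time enters the weights and the functions $A,B$ with Lipschitz constant $C\eps$. So by \eqref{shadow}, the functions $\phi_V\circ W$, $h_j\circ W$, $\psi$, $\psi'$ and $a_1$ differ from their counterparts by $O(d_k)$. The functions $h_j\circ W$, $b-a$ and $b_1-a_1$ have derivatives bounded away from zero, so the endpoints of all the intervals move by $O(d_k)$. Changing the weights, the Jacobian $|\psi'|$ and $U^+$ therefore costs $Cd_k\sup|\rho|$. Finally, with $f=\rho\cdot\phi_e\circ W$,
$$\int_{U^+}|f\circ\psi-f\circ\hat\psi|\,|\psi'|\,db_1\le\int\operatorname*{osc}_{[b-Cd_k,\,b+Cd_k]}f\;db\le Cd_k\Var\rho .$$
This proves \eqref{onestep}. Since $\sum_e\|\hat\cL_e\rho\|_{L^1}\le\|\rho\|_{L^1}$, telescoping gives $|\sigma|\le C\sum_{k<n}d_k\|F^k\nu\|\le\mathcal E$.

For (b), couple the orbits that end at $W_\be(b)$ and $\hat W_\be(b)$ with weight $\min(\rho_\be,\hat\rho_\be)$, and use \eqref{shadow}. Part (c) follows from (b) by splitting the densities into nonnegative parts.
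\end{proof}

\section{Properties of the current under the force $\bP$}

We use two results on the unforced system. By \cite[Corollary 1.3]{BDL18}, for Lipschitz functions on $\cM$ and $u\ge0$,
\begin{equation}\label{bdl}
|\hat\mu_0(f_1\cdot f_2\circ\Phi_0^u)-\hat\mu_0(f_1)\hat\mu_0(f_2)|\le Ce^{-cu}\|f_1\|_{\rm Lip}\|f_2\|_{\rm Lip}.
\end{equation}
By \cite{You98}, the same bound holds for $T_0$ and $\mu_0$.

We write $\E^\bP_s$ for the expectation under the force $\bP$ when the distribution at time $s$ is $\hat\mu_0$. For $\bP=0$ it does not depend on $s$, and we write $\E^0$. Let $dm=\bar\tau^{-1}d\mu_0\,dt$ be the flux of $\hat\mu_0$ through $M\times\R$. The next lemma is a version, for our families, of the equidistribution theorem of \cite{BNST18}.

\begin{lemma}\label{mix}
Let $\bP$ vanish for $t\le s_1$, and let $\nu$ live within a bounded time of $s\le s_1$. Let $\Xi$ be a regular functional that depends only on the trajectory after time $s_1$. If $\bP\ne0$, assume that its length is at most $c/\eps$. Then
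$$|\nu(\Xi_\bP)-\nu(1)\,\E_{s_1}^\bP\Xi|\le Ce^{-c(s_1-s)}\|\nu\| .$$
Similarly, $|\nu(\Xi_0\circ T_0^n)-\nu(1)\mu_0(\Xi_0)|\le Ce^{-cn}\|\nu\|$ for every regular $\Xi$ that does not involve time.
\end{lemma}

\begin{proof}
We may assume that $s_1-s$ is large. Let $\zeta$ increase smoothly from $0$ to $1$ on $[s_1-2,s_1-1]$, and put $f(x,t)=(\zeta(t_1)-\zeta(t))\,\Xi_\bP(x,t)$. This is a regular functional supported within a bounded time of $s_1$. Moreover,
$$\Xi_\bP=\sum_{n\ge0}f\circ F_0^n\quad\text{for }t\le s_1-2,\qquad m(f)=\int\zeta'(u)\,\E_u^\bP\Xi\,du=\E_{s_1}^\bP\Xi .$$

Mollify $f$ and $\nu$ at scale $\varrho$ in the coordinates $(a,b,t)$, and cut them off smoothly in the $\varrho$-neighborhood of $\partial M$. Call the results $f_\varrho$ and $\nu_\varrho$. A translate of a pair $(W,\rho)$ by $O(\varrho)$ differs from a $C\varrho$-close pair by mass $O(\varrho\Var\rho)$. The cutoff removes mass of the same order. So Lemma \ref{comp}(c) gives
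$$|(\nu-\nu_\varrho)(\Xi_\bP)|\le C\varrho\|\nu\|,\qquad |\sigma(f-f_\varrho)|\le C\varrho\|\sigma\|$$
for every family $\sigma$. Since $\|\nu_\varrho\|\le C\|\nu\|$, Lemma \ref{growth} yields
$$\nu(\Xi_\bP)=\sum_{n\ge0}m(k_\varrho\cdot f_\varrho\circ F_0^n)+O(\varrho\|\nu\|),\qquad k_\varrho=d\nu_\varrho/dm .$$

Let $\beta$ be a smooth bump of integral one, supported between $0$ and the minimal free time. Define $\bar f_u(\Phi_0^\ell x)=\beta(\ell)f_\varrho(x,u-\ell)$, extended by zero to $\cM$. Define $\bar k_u$ from $k_\varrho$ in the same way. Their Lipschitz norms are at most $C\varrho^{-C}$ and $C\varrho^{-C}\|\nu\|$, respectively. The last sum equals
$$\iint\hat\mu_0\big(\bar k_u\cdot\bar f_{u'}\circ\Phi_0^{u'-u}\big)\,du\,du'=\nu_\varrho(1)\,m(f_\varrho)+O\big(\varrho^{-C}e^{-c(s_1-s)}\|\nu\|\big)$$
by \eqref{bdl}. Also $\nu_\varrho(1)m(f_\varrho)=\nu(1)m(f)+O(\varrho\|\nu\|)$. Now take $\varrho=e^{-c'(s_1-s)}$ with $c'$ small. For the last statement, mollify $\nu$ and $\Xi_0$ on $M$ in the same way and use the mixing of $T_0$.
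\end{proof}

\begin{lemma}\label{kernel}
We have $|\Sigma_t(\bv\circ\Phi_0^u)|\le C\min(\eps,e^{-cu})$. Hence $|\bK_\bP|\le C\eps L$.
\end{lemma}

\begin{proof}
Since $g^2$ vanishes on $\partial M$, near $\partial M$ the term $g^2\tan\varphi$ is a smooth multiple of an average of $\partial_\varphi g^2$. So $H$ and $H^\partial$ are $O(\eps)$ and uniformly Lipschitz. They change by $O(\omega+\eps^2)$ over distances $O(\eps)$, which we will use later.

The part of $\Sigma_t$ with $H$ is covered by \eqref{bdl}. For the other part, let $\chi$ be the tent function of integral one on $[u-\varrho,u+\varrho]$. By Lemma \ref{mix}, the integral of $I_0^\chi(\cdot,0)$ against $H^\partial\mu_0$ is $O(\varrho^{-2}e^{-cu})$. This functional equals $\bv\circ\Phi_0^u$ unless a collision occurs within time $\varrho$ of $u$. That event has measure $O(\varrho+\varrho^{-1}e^{-cu})$, by Lemma \ref{mix} applied to $\sum_k(2-|t_k-u|/\varrho)_+$. Take $\varrho=e^{-cu/3}$.
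\end{proof}

We first prove an estimate of first order.

\begin{lemma}\label{first}
Let $\Xi$ be a regular functional of the trajectory during $[t_*,t_*+2]$. If $\nu$ lives at times $t\le s$, where $s\le t_*$, then
$$|\nu(\Xi_\bP)-\nu(1)\E^0\Xi|\le C\eps L|\nu|+Ce^{-c(t_*-s)}\|\nu\| .$$
\end{lemma}

\begin{proof}
We may assume that $t_*-s$ is large. Let $\ell=\min(KL,(t_*-s)/2)$ with a large constant $K$. Replace $\nu$ by $\nu_{[t_*-\ell]}$. Then replace $\bP$ by $0$ using Lemma \ref{comp}(c), and apply Lemma \ref{mix}. The total error is at most $C(\eps L+e^{-c\ell})\|\nu_{[t_*-\ell]}\|$. Now use \eqref{stop}.
\end{proof}

Fix $\chi$ as in Theorem \ref{main}(a) and write $I=I^\chi$. Let $N=\lceil KL\rceil$, where $K$ is so large that $\vartheta^N$ and the factors $e^{-cN}$ from the lemmas above are at most $\eps^2$. Let $s_1=t_*-C_3N$, where $C_3$ is such that $N+1$ flights take less than time $(C_3-2)N$. Put
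$$\hat\bP=\zeta(t-s_1)\bP,$$
where $\zeta$ increases smoothly from $0$ to $1$ on $[0,1]$. This force satisfies (A2) up to a constant factor, and its value of $\omega$ is $O(\omega+\eps^2)$. The next proposition says that the current forgets the past to second order.

\begin{proposition}\label{second}
If $\nu$ lives within a bounded time of $s_1-N$, then
$$|\nu(I_\bP)-\nu(1)\,\E^{\hat\bP}_{s_1}I|\le C\eps^2L^2\|\nu\| .$$
\end{proposition}

\begin{proof}
All families in this proof live at times $t_*-O(L)$, so all lengths are $O(L)$.

\emph{Step 1: a time translation.} Let $\kappa$ be a family at times $t\le t_*-N$. Let $\kappa^u$ be its translate in time by $u=O(\eps)$. Translating the initial time amounts to translating the force and the test function:
$$\kappa^u(I^\chi_\bP)=\kappa\big(I^{\chi(\cdot+u)}_{\bP(\cdot+u)}\big).$$
By (A2), $\|\bP(\cdot+u)-\bP\|_{C^1}\le C\eps^2$. So by Lemma \ref{comp}(c) we can restore the force at the cost $C\eps^2L\|\kappa\|$. Next, $I^{\chi(\cdot+u)}=I^\chi+uI^{\chi'}+O(\eps^2)$. Since $\E^0I^{\chi'}=0$, Lemma \ref{first} gives $|\kappa(I_\bP^{\chi'})|\le C\eps L\|\kappa\|$. Hence
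\begin{equation}\label{shift}
|\kappa^u(I_\bP)-\kappa(I_\bP)|\le C\eps^2L\|\kappa\| .
\end{equation}

\emph{Step 2: a change of one flight.} Let $\kappa$ be a family at times $t\le s_1+C$. We claim that
\begin{equation}\label{flight}
|(\hat F\kappa-F\kappa)(I_\bP)|\le C\eps^2L\|\kappa\| .
\end{equation}
By Lemma \ref{comp}(a) with $n=1$, we have $\hat F\kappa=\kappa_1+\sigma_1$, where $\kappa_1$ is $C\eps$-close to $F\kappa$. Apply the lemma again with $n=N$ and both forces equal to $\bP$. This gives $F^N\kappa_1=\kappa_2+\sigma_2$. Here $\kappa_2$ is $C\eps^2$-close to a family $\kappa_3$ whose pairs are time translates by $O(\eps)$ of the pairs of $F^{N+1}\kappa$.

All these families live before time $t_*-N$, where $I_\bP\circ F=I_\bP$. So
$$(\hat F\kappa-F\kappa)(I_\bP)=(\sigma_1+\sigma_2)(I_\bP)+(\kappa_2-\kappa_3)(I_\bP)+(\kappa_3-F^{N+1}\kappa)(I_\bP).$$
We have $|\sigma_i|\le C\eps\|\kappa\|$, $\|\sigma_i\|\le C\|\kappa\|$ and $\E^0I=0$. So the first term is $O(\eps^2L\|\kappa\|)$ by Lemma \ref{first}. The second term obeys the same bound by Lemma \ref{comp}(c), and the third by \eqref{shift}.

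\emph{Step 3: summation.} On the support of $\nu$,
$$I_{\hat\bP}-I_\bP=\sum_{n\ge0}(I_\bP\circ\hat F-I_\bP\circ F)\circ\hat F^n .$$
The function in parentheses vanishes for $t\ge s_1+1$, so only $O(L)$ terms are nonzero. Apply \eqref{flight} to those pairs of $\hat F^n\nu$ that meet $\{t\le s_1+1\}$. This gives $|\nu(I_{\hat\bP}-I_\bP)|\le C\eps^2L^2\|\nu\|$. Lemma \ref{mix} for the force $\hat\bP$ finishes the proof.
\end{proof}

It remains to compute $\E^{\hat\bP}_{s_1}I$. For a point $z\in\cM$ we also write $I_\bP(z,s)=\int_{(s,\infty)}\chi\,d\tq$, taken along the trajectory that is at $z$ at time $s$.

\begin{lemma}[Kawasaki identity]\label{kaw}
For every force satisfying (A2) and every $s_0\le t_*$,
\begin{align*}
\E_{s_0}^\bP I={}&\int\chi\,\hat\mu_0(p\bv)\,dt+\int\chi\,p^-(\tq\circ\bG-\tq)\,dm\\
&+\int_{s_0}^\infty\hat\mu_0\big(H(\cdot,s)I_\bP(\cdot,s)\big)\,ds+\int_{t>s_0}\big(p^-I_\bP\circ\bG-p^+I_\bP\big)\,dm .
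\end{align*}
\end{lemma}

\begin{proof}
The evolution from time $s_0$ to time $s$ is a bijection of $\cM$ modulo null sets. Let $\cJ(s)$ be its Jacobian along the trajectory $z(s)$. It satisfies $\dot\cJ=-H\cJ$ between collisions and jumps at the collisions. By Fubini's theorem,
$$I=\int\cJ(t-)\chi(t)\,d\tq(t)-\int_{s>s_0} I_\bP(z(s+),s)\,d\cJ(s).$$
A change of variables gives $\E[\cJ(s)f(z(s))]=\hat\mu_0(f)$. The incoming and outgoing fluxes of $\hat\mu_0$ are $p^-m$ and $p^+m$. Hence, for $f$ supported in $\{t>s_0\}$,
$$\E\sum_k\cJ(t_k-)f(\bG_{t_k}^{-1}x_k,t_k)=m(p^-f),\qquad \E\sum_k\cJ(t_k+)f(x_k,t_k)=m(p^+f).$$
Taking the expectations of the continuous parts and of the jumps gives the four terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Apply Lemma \ref{kaw} to $\hat\bP$ with $s_0=s_1$, and let $H,H^\partial$ refer to $\hat\bP$. Up to $O(\eps^2)$, the first two terms are the integrals against $\chi$ of the first two terms of \eqref{kubo}. In the last term we change variables and use
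$$\Big(\frac{p^-\cos\varphi}{\det D\bG}\Big)\circ\bG^{-1}-p^+\cos\varphi=H^\partial\cos\varphi+O(\omega+\eps^2).$$
In the third term we describe a point by its previous collision $(x,t)$, so that $d\hat\mu_0\,ds=(1+O(\eps))\,dm\,ds$. Thus the last two terms add up to $m(\Xi_{\hat\bP})+O(R)$, where
$$\Xi=H^\partial(x,t)\,I(x,t)+\int_t^{t_1}H(z(s),s)\,I(z(s),s)\,ds .$$
This functional is $O(\eps)$, and it vanishes unless $t$ lies in an interval of length $O(L)$.

Let $\Xi_0$ be the value of $\Xi$ on unforced trajectories, with the same functions $H$ and $H^\partial$. For each $t$, apply Lemma \ref{comp}(b) to $\mu_0$ placed at time $t$ and to the forces $\hat\bP$ and $0$. The uncoupled mass is $O(\eps L)$. For coupled orbits the first flights differ by $O(\eps)$, so the values of $H$ and $H^\partial$ differ by $O(\omega+\eps^2)$. The values of $I$ differ by $O(\eps L)$. Therefore
$$|m(\Xi_{\hat\bP})-m(\Xi_0)|\le CL(\omega+\eps^2L)=CR .$$
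Now $m(\Xi_0)$ is the integral against $\chi$ of the last term of \eqref{kubo} for $\hat\bP$. By Lemma \ref{kernel}, $\bK_{\hat\bP}=\bK_\bP+O(\eps^2)$ on the support of $\chi$. So $\E^{\hat\bP}_{s_1}I=\int\chi\bK_\bP+O(R)$.

We deduce that every family $\nu$ at times $t\le s$, where $s\le t_*$, satisfies
\begin{equation}\label{fam}
\Big|\nu(I_\bP)-\nu(1)\int\chi\bK_\bP\Big|\le CR|\nu|+Ce^{-c(t_*-s)}\|\nu\| .
\end{equation}
Indeed, decrease $c$ so that $e^{-c(C_3+1)N}\ge\sqrt\eps$. If $s\le s_1-N$, apply Proposition \ref{second} to $\nu_{[s_1-N]}$ and use \eqref{stop}. If $s>s_1-N$, then $\eps L\le e^{-c(t_*-s)}$, and \eqref{fam} follows from Lemmas \ref{kernel} and \ref{first}.

Finally, describe the initial point by its previous collision $(x,t)$. The density of its law with respect to $m$ is a Lipschitz function times $\mathbf 1_{\{t\le0<t_1\}}$. Replace $\mathbf 1_{\{t_1>0\}}$ by $\min(1,t_1/\varrho)_+$. This changes the law by $O(\varrho\|\rho_0\|_{\rm Lip})$ in total variation. On each branch $t_1$ is a Lipschitz function of the monotone variable $b_1$. So $t_1$ has bounded variation along the curves on which $a$ and $t$ are constant. The modified law is therefore a family of norm at most $C\|\rho_0\|_{\rm Lip}/\varrho$. Apply \eqref{fam} with $s=0$ and $\varrho=e^{-ct_*/2}$.
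\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
By the last approximation, we may assume that the initial law is a nonnegative family $\nu$ of mass one and bounded norm, at times $t\le0$. The constants in the error terms below may depend on this norm, but the coefficient of $R$ does not. Let $\chi_j=\chi_0(\cdot-j)$ be a smooth partition of unity with $\supp\chi_0\subset[0,2]$. For a unit vector $\bu$ put
$$\xi_j=\bu\cdot\Big(I^{\chi_j}-\int\chi_j\bK_\bP\Big),\qquad S_j=\xi_0+\dots+\xi_{j-1}.$$
Then $S_j=\bu\cdot(\tq(j)-\int_0^j\bK_\bP)+O(1)$.

The contribution of a flight is a Lipschitz function of its coordinate $b_1$, and the maps $\psi$ contract. So $S_j$ is uniformly Lipschitz in $b$ on each pair of $\nu_{[j+2]}$. Let $\phi$ be a Lipschitz function. Multiplying the densities of $\nu_{[j-\ell+2]}$ by $\phi(S_{j-\ell})$ and applying \eqref{fam}, we get
\begin{equation}\label{cond}
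|\nu(\phi(S_{j-\ell})\,\xi_j)|\le C_4R\,\nu(|\phi(S_{j-\ell})|)+Ce^{-c\ell}\big(\sup|\phi(S_{j-\ell})|+\operatorname{Lip}\phi\big).
\end{equation}

(b) Put $Y_j=(S_j-C_4Rj)_+$. The $\xi_j$ are bounded, so
$$Y_{j+1}^2\le Y_j^2+2Y_{j-\ell}\,(\xi_j-C_4R)+C\ell .$$
Take $\ell=\lceil K\log j\rceil$ with $K$ large. By \eqref{cond}, the expectation of the middle term is at most $C$. Hence $\nu(Y_n^2)\le Cn\log n$. Chebyshev's inequality and the Borel--Cantelli lemma along the squares give $Y_n/n\to0$ almost surely. Apply this to the four coordinate directions $\bu$.

(c) We derive a recursion for the characteristic function, in the spirit of \cite{Ti80}. Fix $z\in\R$ and put $\beta=z/\sqrt t$, $\ell=\lceil K\log t\rceil$ and $\Psi_j=\nu(e^{i\beta S_j})$. The hypothesis implies $\eps L=o(t^{-1/4})$. For $j\ge2\ell$,
$$e^{i\beta S_{j+1}}-e^{i\beta S_j}=i\beta e^{i\beta S_{j-\ell}}\xi_j-\beta^2e^{i\beta S_{j-2\ell}}\Big(\frac12\xi_j^2+\sum_{k=1}^\ell\xi_{j-k}\xi_j\Big)+O(|\beta|^3\ell^2).$$
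By \eqref{cond}, the first term has expectation $O(|\beta|(R+e^{-c\ell}))=o(1/t)$. For the second term, stop at time $j-2\ell+2$, replace $\bP$ by $0$ using Lemma \ref{comp}(c), and apply Lemma \ref{mix}. This gives
$$\nu\big(e^{i\beta S_{j-2\ell}}\xi_{j-k}\xi_j\big)=\Psi_{j-2\ell}\,c_k+O(\eps\ell+\eps L+e^{-c\ell}),$$
where $c_k=\E^0[(\bu\cdot I^{\chi_0})(\bu\cdot I^{\chi_k})]$. By \eqref{bdl}, $c_0+2\sum_{k\ge1}c_k=\bu\cdot\hat\bD_0\bu$. Also $\Psi_{j-2\ell}=\Psi_j+O(|\beta|\ell)$. Thus, uniformly in $j$,
$$\Psi_{j+1}=\big(1-\tfrac12\beta^2\,\bu\cdot\hat\bD_0\bu\big)\Psi_j+o(1/t).$$
Since $\Psi_{2\ell}\to1$, we obtain $\Psi_{\lfloor t\rfloor}\to\exp(-z^2\,\bu\cdot\hat\bD_0\bu/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}]
Repeat the proof of Theorem \ref{main}(b) for the functionals $\sum_k\chi_j(t_k)$, with Lemma \ref{first} in place of \eqref{fam}. Their equilibrium mean is $1/\bar\tau$. So almost surely every limit point of $t_n/n$ is $\bar\tau+O(\eps L)$. By Theorem \ref{main}(b) and Lemma \ref{kernel}, every limit point of $\tq_n/n$ is $\bar\tau\bK_\bP+O(R)$. Fatou's lemma gives the estimate for $\bJ_\bP$.

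For $\bD_\bP$ we drop the time coordinate. Let $T_\bP$ be the collision map and $\Delta_k=\tq_{k+1}-\tq_k$. Put
$$\Gamma(n)=\sup\{|\nu(\Delta_k)|:\ k\ge n,\ \nu(1)=0,\ \|\nu\|\le1\}\le C.$$
Let $k\ge3n$ and $f=\Delta_k-\mu_0(\Delta_k)$. For $0\le i\le n$ and any family $\sigma$, the family $T_\bP^n\sigma-\sigma(1)T_\bP^{n+i}\mu_0$ has mass zero. So Lemma \ref{growth} gives
\begin{equation}\label{gam}
|\sigma(\Delta_{k-i}-\mu_0(\Delta_k))|\le C\Gamma(n)\big(|\sigma|+\vartheta^n\|\sigma\|\big).
\end{equation}

Suppose that $\hat\nu$ is $C\eps$-close to $\nu$. Iterate both $n$ times and use Lemma \ref{comp}(a). Estimate $\sigma$ by \eqref{gam}, and $\nu^\sharp-T_\bP^n\nu$ by Lemma \ref{comp}(c). We get
$$|\nu(f)-\hat\nu(f)|\le C\big(\eps\Gamma(n)+\vartheta^n\big)\|\nu\| .$$
The same bound holds for $(T_\bP\nu-T_0\nu)(f)$. It also holds for $\nu(f-f_\eps)$, where $f_\eps$ is the mollification used in Lemma \ref{mix}. Indeed, in both cases $f$ is integrated against a difference of $C\eps$-close families, plus a family of mass $O(\eps\|\nu\|)$ and norm $O(\|\nu\|)$.

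By \eqref{gam}, $\|f_\eps\|_{C^1}\le C\eps^{-C}\Gamma(n)$. Let $\nu(1)=0$ and $\|\nu\|\le1$. If $N=\lceil KL\rceil$ with $K$ large, Lemma \ref{mix} gives $|T_0^N\nu(f_\eps)|\le\eps\Gamma(n)$. We insert these bounds in
$$\nu(\Delta_{k+N})=T_0^N\nu(\Delta_k)+\sum_{i<N}\big((T_\bP-T_0)T_0^i\nu\big)(\Delta_{k+N-i-1})$$
and obtain $\Gamma(4n)\le CL(\eps\Gamma(n)+\vartheta^n)$ for $n\ge N$. By induction, $\Gamma(4^iN)\le C8^{-i}\eps L$ for $i\ge1$. Therefore
$$\sum_{n\ge4N}\Gamma(n)\le C\eps L^2 .$$

The function $\Delta_j$ is Lipschitz on the pairs of $T_\bP^{j+1}\mu_0$. So $|\operatorname{Cov}(\Delta_j,\Delta_{j+k})|\le C\Gamma(k-1)$, and the lags $k>4N$ contribute $O(\eps L^2)$ to $\bD_\bP$. The same is true for $\bD_0$. For $k\le4N$ and $j\ge N$, start from $T_\bP^{j-N}\mu_0$, replace $\bP$ by $0$ using Lemma \ref{comp}(c), and apply Lemma \ref{mix}. This shows that $\operatorname{Cov}(\Delta_j,\Delta_{j+k})$ differs from its unforced value by $O(\eps L)$. Summing over $k$ gives $\bD_\bP=\bD_0+O(\eps L^2)$.
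\end{proof}

\section{Optimality of the error term}

We use two slips. The first is supported on small discs that the dynamics expands to a fixed size at time $t_*$. The second is rigid, and it displaces the pattern made by the first.

\begin{proof}[Proof of Theorem \ref{sharp}]
We choose constants $\kappa\gg\kappa_1\gg\kappa_2\gg1/N_0$ in this order.

\emph{Step 1: discs on which the dynamics is almost affine.} Let $\cS=\partial M\cup T_0^{-1}\partial M$. We use the following standard facts \cite[Chapters 3 and 4]{CM06}. The $\varrho$-neighborhood of $\cS$ has measure $O(\varrho)$, we have $\|D^2T_0\|\le C\operatorname{dist}(\cdot,\cS)^{-C}$, and the Lyapunov exponent is finite and positive.

Let $\mathcal G\subset\cM$ be the set of points with two properties. They are at least time $3\kappa$ away from any collision, and for every $i\ge1$ their $i$th previous collision is at distance at least $\kappa i^{-2}$ from $\cS$. Then $\hat\mu_0(\mathcal G)\ge1-C\kappa$. By averaging over time, we find $\ell_j\in[jN_0,jN_0+1]$ such that the set $M_j=\{x\in M:\Phi_0^{\ell_j}x\in\mathcal G\}$ has $\mu_0(M_j)\ge1/2$.

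Let $\Theta_j(x)$ be the direction of $\Phi_0^{\ell_j}x$, and put
$$\Lambda=|\partial_r\Theta_j(x)|,\qquad \varrho_j(x)=\kappa_1/\Lambda .$$
Fix $x\in M_j$. Let $n$ be the number of collisions in the time interval $(0,\ell_j]$, and put $\Lambda_k=\|D_xT_0^k\|$. By \eqref{jac}, the norm of $DT_0^k$ is comparable to its expansion of any vector with $|da|\le|db|$, such as $\partial_r$. Hence, for $k\le i\le n$,
$$\Lambda_n\asymp\Lambda,\qquad \Lambda_k\le C\lambda^{i-k}\Lambda_i,\qquad \|D_{T_0^kx}T_0^{i-k}\|\le C\Lambda_i/\Lambda_k .$$
Let $|x'-x|\le\varrho_j(x)$. Adding up the quadratic errors made at each step, we get by induction on $i\le n$
\begin{align*}
|T_0^ix'-T_0^ix-D_xT_0^i(x'-x)|&\le C_\kappa\sum_{k<i}\frac{\Lambda_i}{\Lambda_k}(n-k+1)^C\Lambda_k^2\,|x'-x|^2\\
&\le C'_\kappa\,\Lambda_i\Lambda\,|x'-x|^2 .
\end{align*}
The induction closes because $\kappa_1$ is small. Indeed, the bound gives
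$$|T_0^ix'-T_0^ix|\le2\Lambda_i|x'-x|\le C\kappa_1\lambda^{n-i},$$
which is much less than the distance from $T_0^ix$ to $\cS$. It also follows that the first $n+1$ collision times of $x$ and $x'$ differ by less than $\kappa$.

Fix the shape of a bump $\chi\ge0$ supported in $[t_*,t_*+\kappa]$, and put $s_j=t_*-\ell_j$. Let $\bu$ be a unit vector with direction $\theta_*$, and suppose that $|\Theta_j(x)-\theta_*|\le\kappa_1$. For $|x'-x|\le\varrho_j(x)$ and $t\in[s_j,s_j+\kappa]$, no collision occurs in the support of $\chi$. Therefore
\begin{equation}\label{quad}
\frac{\bu\cdot I_0(x',t)}{\int\chi}=\cos(\Theta_j(x')-\theta_*)=1-\tfrac12\big(\Theta_j(x)-\theta_*+D\Theta_j(x)(x'-x)\big)^2+O_\kappa(\kappa_1^3).
\end{equation}

\emph{Step 2: choice of the discs.} By the ergodic theorem, $-\ell_j^{-1}\log\varrho_j$ converges almost everywhere to a positive constant. Hence, for small $\eps$,
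$$\sum_j\mu_0\{x\in M_j:\varrho_j(x)\in[\eps,\eps^{1-\gamma}]\}\ge c_\gamma L .$$
In case (a) we allow radii in $[\eps,\eps^{1-\gamma}]$. In case (b) we take $\gamma=1/2$ and select a dyadic subinterval $[\eps',2\eps']$ for which the sum is at least $c$. We rename $\eps'$ as $\eps$ and allow radii in $[\eps,2\eps]$. In both cases the allowed radii satisfy
$$\varrho\ge\eps,\qquad \delta\varrho\le\eps,\qquad \varrho L=o(1),$$
and only indices with $\ell_j\le CL$ occur. We take $t_*$ so large that these $s_j$ are positive.

Choose $\theta_*$ from a $\kappa_1$-net by the pigeonhole principle. Vitali's covering lemma then gives, for each $j$, finitely many disjoint discs with allowed radii on which \eqref{quad} holds. Their total measures $m_j$ satisfy $\sum m_j\ge c_\gamma L$ in case (a), and $\sum m_j\ge c$ in case (b).

\emph{Step 3: the forces.} Let $\zeta\ge0$ be a smooth bump supported in the disc of radius $1/2$. Let $\zeta_j(t)\in[0,1]$ be translates of one smooth bump, supported in $[s_j,s_j+\kappa]$. Define
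$$\xi(x',t)=\kappa_2\delta\sum_j\sum_{\rm discs}\varrho^2\,\zeta\Big(\frac{x'-x}\varrho\Big)\zeta_j(t),\qquad \beta(t)=\kappa_2\eps\sum_j\zeta_j(t),$$
where $x$ and $\varrho$ are the center and the radius of the disc. Let $\bP_1$ and $\bP_2$ be the pure slips with $g^1=\xi$ and $g^1=\beta$, and let $\bP_3=\bP_1+\bP_2$. All three satisfy (A2) and have $C^2$ norm at most $\delta$. In case (a), over a distance $d$ their derivatives change by at most $C\delta\min(d,\eps^{1-\gamma})+C\eps d$. This gives \eqref{loglip} when $\delta=\eps L$, with a constant depending on $\gamma$.

These forces vanish on the support of $\chi$, so Lemma \ref{kaw} reads
$$\E_0^\bP I=\bar\tau^{-1}\int\big((\bG_t)_*\mu_0-\mu_0\big)\big(I_\bP(\cdot,t)\big)\,dt .$$
For $\bP_2$ this is zero, because a rigid slip preserves $\mu_0$. For $\bP_1$ the signed measure is $f\mu_0$, where $f=(1+\partial_r\xi)^{-1}\circ\bG_t^{-1}-1$. For $\bP_3$ it is $f(r-\beta,\varphi)\mu_0$.

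On a disc we have $\partial_r^i\xi=O(\kappa_2\delta\zeta_j\varrho^{2-i})$ for $i\le3$, and $\beta\le\kappa_2\varrho$. Hence
$$f(r-\beta,\varphi)-f(r,\varphi)=\beta\,\big(\partial_r^2\xi+O(\kappa_2^2\delta\zeta_j)\big),$$
and this difference is supported in the discs. Integrate it against \eqref{quad}, twice by parts in $r$. The density of $\mu_0$ does not depend on $r$, and $\varrho^2\Lambda^2=\kappa_1^2$. So one disc contributes
$$-\beta\kappa_2\delta\zeta_j\Big(\kappa_1^2\int\zeta\Big(\frac{x'-x}\varrho\Big)d\mu_0(x')+O_\kappa(\kappa_1^3+\kappa_2)\,\mu_0({\rm disc})\Big).$$
The first term dominates. Thus, if $I_\bP$ is replaced by $I_0$, the $j$th time window contributes at most $-c\,\eps\delta m_j$ to $\bu\cdot(\E_0^{\bP_3}I-\E_0^{\bP_1}I)$. Here $c>0$ does not depend on $N_0$.

It remains to justify this replacement. For $t$ in the $j$th window, each of the two signed measures is a family $\sigma$ with $\|\sigma\|\le C\delta m_j$ and $|\sigma|=o(\delta m_j/L)$. No force acts at the next $cN_0$ collisions. Apply Lemma \ref{growth} to these collisions, and then Lemma \ref{comp}(c). This gives
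$$|\sigma(I_\bP-I_0)|\le C\eps\big(\vartheta^{cN_0}\|\sigma\|+L|\sigma|\big)\le\big(C\vartheta^{cN_0}+o(1)\big)\eps\delta m_j ,$$
which is negligible if $N_0$ is large. Therefore
$$\big|\E_0^{\bP_3}I-\E_0^{\bP_1}I-\E_0^{\bP_2}I\big|\ge c\,\eps\delta\sum_jm_j .$$
By linearity, $\bK_{\bP_3}=\bK_{\bP_1}+\bK_{\bP_2}$. So for one of the three forces, the left side of \eqref{mainest} is at least a third of this lower bound. This completes the proof.
\end{proof}

\end{document}
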